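\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CS}{\mathfrak{C}}
\newcommand{\Supp}{\operatorname{Supp}}

\title{\textsc{A Short Proof that $\Z^2*\Z$ Does Not Embed\\
in R. Thompson's Group $V$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bleak and Salazar-D\'iaz that
$\Z^2*\Z$ is not a subgroup of R. Thompson's group $V$. The proof uses
only the definition of $V$ and standard facts on free products. It
combines one lemma on the dynamics of a single element of $V$ with a
commutator identity for permutations of an arbitrary set. A brief
account of the companion embedding theorem is included.
\end{abstract}

\section{Introduction}

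This note concerns the free products which occur in R. Thompson's group
$V$. Bleak and Salazar-D\'iaz \cite{BS} found many such products, and
showed that $\Z^2*\Z$ is not among them. Our purpose is to give a
simpler proof of the latter result.

Write $\mathcal{A}$ for the least class of groups which
\begin{enumerate}
\item contains $\Z$, $\Q/\Z$ and the finite groups, and
\item is closed under isomorphisms, subgroups, and direct products with
  finite groups.
\end{enumerate}
The two theorems of \cite{BS} are as follows.

\begin{theorem}\label{embed}
For all $H_1,H_2\in\mathcal{A}$, the group $H_1*H_2$ embeds in $V$.
\end{theorem}

\begin{theorem}\label{main}
No subgroup of $V$ is isomorphic to $\Z^2*\Z$.
\end{theorem}

Theorem \ref{main} is the principal one, and it is proved in Sections
\ref{tools} and \ref{non}. Section \ref{occur}, which is not used
elsewhere, proves Theorem \ref{embed} by the method of \cite{BS} and is
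included only for completeness.

Theorem \ref{main} answered a question of Sapir. Its interest comes
partly from the groups with context-free co-word problem, a class which
Holt, Rees, R\"over and Thomas \cite{HRRT} conjectured is not closed
under free products. Lehnert and Schweitzer \cite{LS} showed that $V$
lies in this class, so an embedding of $\Z^2*\Z$ in $V$ would have
removed a leading candidate for a counterexample to closure. Corwin and
Haymaker \cite{CH} later used the theorem to determine the right-angled
Artin subgroups of $V$. Other restrictions on subgroups of $V$ can be
found in \cite{BDPR,BCR,HSZ}. We know of no proof of Theorem \ref{main}
other than that of \cite{BS}.

We keep the plan of that proof: find an element outside the $\Z^2$
factor which acts trivially near certain attracting and repelling
points, and use it to produce torsion. In \cite{BS} (we follow the 2009
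arXiv version) the plan is carried out in three stages, and we replace
each of them.
\begin{enumerate}
\item Revealing pairs and flow graphs are used there to compare the
  supports of two commuting elements. We study one element only, and
  need neither tool.
\item The desired element is built there by an algorithm which
  repeatedly takes commutators, supported by an induction showing that
  the free product survives. We make one maximal choice and take one
  commutator (Section \ref{clear}).
\item Torsion is found there by following orbits through fifteen types
  of sets. We use an identity which involves no dynamics on the Cantor
  set (Lemma \ref{identity}).
\end{enumerate}

The last two replacements are the main contribution of this note. Three
of our ingredients are known, although we prove them all. Lemma
\ref{dynamics} is a weak form of the usual description of an element of
$V$, which comes from Brin's revealing pairs \cite{Brin,Salazar} (see
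also \cite[Section 5]{HM}). We obtain it by counting. The statement of
Section \ref{fix} is due to Hyde, Skipper and Zaremsky \cite[Section
1]{HSZ}, who deduce it from their theorem that action graphs of finitely
generated subgroups of $V$ are quasi-trees. Our argument for it compares
slopes at a common fixed point, an idea used in \cite{BS}. Finally,
Lemma \ref{three} is a version of the classical fact that two
permutations whose supports share exactly one point have a $3$-cycle as
their commutator \cite{DM}.

\section{Basic tools}\label{tools}

Groups act on the right. We put $g^f=f^{-1}gf$ and
$[g,f]=g^{-1}f^{-1}gf$, and $\Supp(g)$ is the set of points moved by
$g$.

\subsection{The Cantor set and the group $V$}

Let $\CS=\{0,1\}^{\mathbb{N}}$. For a finite word $u$, the \emph{cone}
$\CS_u$ is the set of sequences beginning with $u$. Its \emph{depth} is
$|u|$, and its \emph{halves} are $\CS_{u0}$ and $\CS_{u1}$. Two cones
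which meet are nested. A map is \emph{affine} on $\CS_u$ if it has the
form $uz\mapsto vz$ there for some word $v$, and its \emph{slope} there
is $2^{|u|-|v|}$.

The group $V$ consists of the homeomorphisms of $\CS$ which are affine
on all cones of sufficiently large depth. The slope $g'(x)$ of $g\in V$
at $x$ takes finitely many values as $x$ varies, and
$(fg)'(x)=f'(x)\,g'(xf)$.

\begin{lemma}\label{germ}
For $p\in\CS$, the map $g\mapsto\log_2g'(p)$ is a homomorphism from the
stabilizer of $p$ in $V$ to $\Z$. Each element of its kernel is the
identity near $p$.
\end{lemma}

\begin{proof}
The first claim is the chain rule. If $g$ fixes $p$ and is given near
$p$ by $uz\mapsto vz$, then $u$ and $v$ are both prefixes of $p$. So
$|u|=|v|$ forces $u=v$.
\end{proof}

\subsection{Important points}

Borrowing a term from \cite{BS}, we define the set of \emph{important
points} of $a\in V$ to be
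\[
I(a)=\Bigl\{x\in\CS \;\Bigm|\; \sup_{n\in\Z}\,(a^n)'(x)=\infty\Bigr\}.
\]

\begin{lemma}\label{dynamics}
Let $a\in V$.
\begin{enumerate}
\item Every $b\in V$ which commutes with $a$ preserves $I(a)$.
\item The set $I(a)$ is finite.
\item Let $K\subseteq\CS\setminus I(a)$ be compact. Then some power
  $h=a^N$, $N\geq1$, has the following property: if $x\in K$ and
  $xh^k\in K$ for some $k\neq0$, then $xh=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $b'(x)\,(a^n)'(xb)=(a^n)'(x)\,b'(xa^n)$, and $b'$ takes
finitely many values.

\smallskip
(2) Choose $m\geq1$ so that $a$ and $a^{-1}$ are affine on all cones of
depth at least $m$. Call the cones of smaller depth \emph{large}; there
are fewer than $2^m$ of them. For a cone $C$, let $T(C)$ be the least
$n\geq0$ such that $Ca^n$ is a large cone, with $T(C)=\infty$ if there
is none. By induction, $a^n$ is affine on $C$ for $0\leq n\leq T(C)$.
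Let $M$ be the greatest finite value of $T$ on cones of depth at most
$m$.

Suppose that $T(C)<\infty$ and that $C$ is a half of the cone $P$. For
$0\leq n\leq T(P)$ the set $Ca^n$ is a half of the cone $Pa^n$. Hence
$T(P)\leq T(C)$, and $Ca^{T(P)}$ has depth at most $m$. Therefore
\[
T(C)=T(P)+T\bigl(Ca^{T(P)}\bigr)\leq T(P)+M.
\]
Since $T(\CS)=0$, every cone of depth at most $d$ with $T$ finite has
$T\leq Md$. Such a cone $C$ is determined by the number $T(C)$ and the
large cone $Ca^{T(C)}$, so there are at most $2^m(Md+1)$ of them.

If $T(C)=\infty$, then all positive powers of $a$ are affine on $C$, so
their slopes on $C$ are bounded. Thus, if
$\sup_{n\geq0}(a^n)'(x)=\infty$, then $T$ is finite on every cone
containing $x$. Any $r$ distinct points of this kind lie in $r$ distinct
cones at each depth beyond some $d_0$. So $r(d-d_0)\leq2^m(Md+1)$ for
all $d>d_0$, and $r\leq2^mM$. The same argument applies to $a^{-1}$.

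\smallskip
(3) Call a cone \emph{tame} if every power of $a$ is affine on it. Each
$x\notin I(a)$ lies in a tame cone. Indeed, suppose $(a^n)'(x)\leq2^e$
for all $n\in\Z$, and let $C$ be the cone of depth $m+e$ containing $x$.
If $a^n$ is affine on $C$, then $Ca^n$ has depth at least $m$, so
$a^{n+1}$ and $a^{n-1}$ are affine on $C$ too.

Suppose a tame cone $C$ meets $Ca^n$ for some $n\neq0$. Changing the
sign of $n$ if necessary, we have $C\subseteq Ca^n$. There is no
infinite strictly increasing chain of cones, so $C=Ca^n$, and $a^n$ is
the identity on $C$. Hence a tame cone is either \emph{periodic} (fixed
pointwise by a positive power of $a$) or \emph{wandering} (its images
under the powers of $a$ are pairwise disjoint). If $C$ and $D$ are
wandering tame cones, then $Ca^n$ meets $D$ for at most two values of
$n$, because each of the inclusions $D\subseteq Ca^n$ and
$C\subseteq Da^{-n}$ holds for at most one $n$.

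Cover $K$ by finitely many tame cones. Choose $N\geq1$ so that $h=a^N$
fixes the periodic ones pointwise, and so that $N>|n|$ whenever $Ca^n$
meets $D$ for wandering cones $C,D$ of the cover. If $x$ and $xh^k$ lie
in $K$ and $xh\neq x$, then both points are moved by $h$, so both lie in
wandering cones of the cover. This gives $N>|kN|$, so $k=0$.
\end{proof}

\section{Free products which embed in $V$}\label{occur}

Adapting a definition of \cite{BS}, call an action of a group $H$ on
$\CS$ by elements of $V$ \emph{demonstrative} if there is a cone $U$
with $Uh\cap U=\emptyset$ for all $h\in H\setminus\{1\}$. Such an action
is faithful. Any two non-empty clopen sets can be cut into the same
number of cones, so there is a piecewise affine bijection between them.

\begin{lemma}\label{demo}
For every finite group $E$, the groups $E\times\Z$ and $E\times\Q/\Z$
have demonstrative actions.
\end{lemma}

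\begin{proof}
For $\Z$, use the element $0z\mapsto00z$, $10z\mapsto01z$,
$11z\mapsto1z$ and the cone $\CS_{10}$.

Write $\Q/\Z$ as a union of finite groups $1=Q_0\leq Q_1\leq\cdots$.
Suppose $Q_n$ acts by elements of $V$, and that the translates $Dq$
($q\in Q_n$) of a clopen set $D\supsetneq\CS_0$ partition $\CS$. For
$n=0$ take $D=\CS$. Let $r_1=1,r_2,\dots,r_k$ represent the cosets of
$Q_n$ in $Q_{n+1}$. Cut $D$ into non-empty clopen sets $D_1,\dots,D_k$
with $D_1\supsetneq\CS_0$, and choose piecewise affine bijections
$\phi_i\colon D_1\to D_i$ with $\phi_1$ the identity. The map
$(x,r_iq)\mapsto x\phi_iq$ identifies $D_1\times Q_{n+1}$ with $\CS$.
Right multiplication in the second coordinate extends the action to
$Q_{n+1}$, with $D_1$ in the role of $D$. The resulting action of
$\Q/\Z$ is demonstrative with cone $\CS_0$.

Finally, if $H$ acts demonstratively with cone $U$, then so does
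$E\times H$ on $E\times\CS$, with cone $\{1\}\times U$. Here
$E\times\CS$ is identified with $\CS$ by cutting $\CS$ into $|E|$ cones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Each member of $\mathcal{A}$ embeds in a group from Lemma \ref{demo}, so
we may assume that $H_1$ and $H_2$ are infinite demonstrative subgroups
of $V$. After conjugating them separately, we may take their cones to be
$\CS_0$ and $\CS_1$. Then the non-trivial elements of $H_1$ send $\CS_0$
into $\CS_1$, and those of $H_2$ send $\CS_1$ into $\CS_0$. By the
Ping-Pong Lemma \cite[Section II.B]{dlH}, two groups of permutations,
not both of order at most two, which act in this way on two disjoint
non-empty sets generate their free product.
\end{proof}

\section{The non-embedding theorem}\label{non}

\subsection{Commutators of order three}

In this subsection all permutations act on one arbitrary set.

\begin{lemma}\label{three}
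Let $s,t$ be permutations and $L=\Supp(s)\cap\Supp(t)$. If $Ls$ and $Lt$
are both disjoint from $L$, then $[s,t]^3=1$.
\end{lemma}

\begin{proof}
We have $Ls\subseteq\Supp(s)\setminus\Supp(t)$ and
$Lt\subseteq\Supp(t)\setminus\Supp(s)$. So the triples $\{x,xs,xt\}$,
for $x\in L$, are pairwise disjoint. The involution
$\tau=\prod_{x\in L}(x\;\;xs)$ agrees with $s$ on $\Supp(t)$, whence
$t^s=t^\tau$. Therefore
\[
[s,t]=[\tau,t]=\tau\,\tau^t=\prod_{x\in L}(x\;\;xs)(xt\;\;xs),
\]
which is a product of disjoint $3$-cycles.
\end{proof}

\begin{lemma}\label{identity}
Let $g,h$ be permutations and $W=\Supp(g)\cap\Supp(h)$. If
$Wh^k\cap W=\emptyset$ for $k=1,2,3$, then
\[
\bigl[\,[g,h],\,[g,h]^{h^2}\,\bigr]^3=1.
\]
\end{lemma}

\begin{proof}
Put $s=[g,h]=g^{-1}h^{-1}gh$ and $t=s^{h^2}$, and let $F$ be the fixed
set of $h$. The sets $F,W,Wh,Wh^2,Wh^3$ are pairwise disjoint, and $g$
fixes every point outside $F\cup W$. We claim that
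\[
\Supp(s)\subseteq F\cup W\cup Wh
\qquad\text{and}\qquad
(F\cap\Supp(s))\,s\subseteq W.
\]
If $x\notin F\cup W\cup Wh$, then $g$ fixes both $x$ and $xh^{-1}$, so
$xs=x$. Now let $x\in F$ and $y=xg^{-1}$. If $y\in F$, then $xs=ygh=x$.
Otherwise $y$ is moved by both $g$ and $h$, so $y\in W$. Then
$yh^{-1}\notin F\cup W$ is fixed by $g$, and $xs=y\in W$. This proves
the claim.

Conjugating the claim by $h^2$ gives
\[
\Supp(t)\subseteq F\cup Wh^2\cup Wh^3
\qquad\text{and}\qquad
(F\cap\Supp(t))\,t\subseteq Wh^2.
\]
So $L=\Supp(s)\cap\Supp(t)$ lies in $F$, while $Ls\subseteq W$ and
$Lt\subseteq Wh^2$. Lemma \ref{three} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that $G=A*\langle c\rangle$ is a subgroup of $V$, with
$A\cong\Z^2$ and $\langle c\rangle\cong\Z$. Being a free product of
torsion-free groups, $G$ is torsion-free. We also use the following
fact.
\begin{itemize}
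\item[$(*)$] If $f\in G\setminus A$, then every non-empty alternating
  product of non-trivial elements of $A$ and $A^f$ is non-trivial. In
  particular, $A\cap A^f=1$.
\end{itemize}
To see this, write $f=uf_0v$, where $u,v\in A$ and the normal form of
$f_0$ begins and ends with non-trivial powers of $c$. Conjugation by
$v^{-1}$ reduces us to the case $f=f_0$, and then the product is already
in normal form.

Fix $a\in A\setminus\{1\}$ and put $I=I(a)$. By Lemma \ref{dynamics},
$A$ permutes the finite set $I$. The subgroup $B\leq A$ which fixes $I$
pointwise therefore has finite index, so $B\cong\Z^2$.

\subsubsection{Every point is fixed by a non-trivial element of $B$}
\label{fix}

Let $x\in\CS$, and let $K$ be the closure of $\{xa^n\mid n\in\Z\}$. If
$K$ misses $I$, then a positive power of $a$ fixes $x$ by Lemma
\ref{dynamics}(3), and a further power lies in $B$. Otherwise choose
$p\in K\cap I$. Since $\Z^2$ does not embed in $\Z$, Lemma \ref{germ}
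gives $u\in B\setminus\{1\}$ which is the identity near $p$. Then $u$
fixes some $xa^n$. As $u$ commutes with $a$, it fixes $x$.

\subsubsection{Find $g\in G\setminus A$ which is the identity near $I$}
\label{clear}

Choose $f\in G\setminus A$ fixing as many points of $I$ as possible.
Suppose $f$ moves some $p\in I$. By Section \ref{fix}, some
$u\in B\setminus\{1\}$ fixes $pf^{-1}$. Then $u^f$ fixes $p$, as well as
every point of $I$ which $f$ fixes. Since $u^f\notin A$ by $(*)$, this
contradicts the choice of $f$. So $f$ fixes $I$ pointwise.

Take any $u\in B\setminus\{1\}$ and put $g=[u,f]=u^{-1}u^f$. Then
$g\notin A$ by $(*)$. For each $p\in I$, the element $g$ is a commutator
in the stabilizer of $p$, so it is the identity near $p$ by Lemma
\ref{germ}.

\subsubsection{Produce torsion}

The closure $K$ of $\Supp(g)$ is compact and misses $I$. Let $h=a^N$ be
the power given by Lemma \ref{dynamics}(3). The set
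$W=\Supp(g)\cap\Supp(h)$ lies in $K$ and contains no fixed point of $h$,
so $Wh^k\cap W=\emptyset$ for all $k\neq0$. By Lemma \ref{identity}, the
element
\[
\omega=\bigl[\,[g,h],\,[g,h]^{h^2}\,\bigr]
\]
satisfies $\omega^3=1$. On the other hand, put $\ell=h^g\in A^g$. Then
$[g,h]=\ell^{-1}h$, and
\[
\omega=h^{-1}\,\ell\,h^{-3}\,\ell\,h^{2}\,\ell^{-1}\,h^{-1}\,
       \ell^{-1}\,h^{3}.
\]
This is non-trivial by $(*)$, because $g\notin A$. So the torsion-free
group $G$ has an element of order three. This contradiction proves
Theorem \ref{main}. \qed

\end{document}
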